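# A short proof of Terasoma's theorem on the Hodge and Tate conjectures for hypergeometric sheaves

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

This paper concerns the Hodge and Tate conjectures for the local systems of hypergeometric functions. Given two smooth proper families over a base $U$, an algebraic cycle on their fibre product maps the cohomology sheaves of one family to those of the other.

**Hodge and Tate conjectures for families.** *Every morphism between such cohomology sheaves, as variations of Hodge structure over $\mathbb C$ or as $\ell$-adic sheaves over $\mathbb F_q$, comes from a cycle.*

Let $\pi:\mathbb G_m^r\to T$ be a quotient torus. Over a finite field, a hypergeometric sheaf is the middle direct image under $\pi$ of a Kummer sheaf twisted by the Artin–Schreier sheaf of $b_1+\dots+b_r$. Over $\mathbb C$, the Kummer sheaf is restricted to a hyperplane instead. These are the sheaves of the Gel'fand–Kapranov–Zelevinsky functions. Terasoma proved the conjectures for isomorphisms between them, up to a factor coming from a Fermat variety [T1, Theorem 4]. We give a short proof of his theorem.

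**Main Theorem (Theorem 2 in Section 6).** *Let $\mathcal F,\mathcal F'$ be hypergeometric sheaves on an open set of $T$. Let $\phi:\mathcal F\to\mathcal F'$ be an isomorphism of variations of $K$-Hodge structure (resp. of $\ell$-adic sheaves over $\mathbb F_q$). Then there are a Fermat (resp. Fermat–Artin–Schreier) motif $H$, an algebraic correspondence $Al:\mathcal F\otimes H\to\mathcal F'$, and a Hodge (resp. Tate) cycle $\eta\in H$ such that $\phi=Al(\,\cdot\otimes\eta)$.*

The proof has three parts.

1. *Recovering the data from the sheaf.* In [T1] this uses Hodge numbers and $p$-adic orders of Mellin transforms, an induction on $\dim T$, and an appendix based on $L(1,\chi)\neq0$. We read off the data from one elementary limit in Stickelberger's formula (Lemma 3.1).
2. *Constructing the correspondence.* In [T1] three equivalence relations on data are shown to preserve non-resonance and are realized one at a time by isomorphisms. We construct a single cycle. By irreducibility it only has to be non-zero, and this comes down to the fact that the wedge of a basis is non-zero (Lemma 4.1).
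3. *The complex case.* We deduce it from the finite field case by specialization. One lemma on Chow groups (Lemma 5.2) replaces the four constant correspondences of [T1]. Hodge theory is needed only in the last step.

Several ideas are borrowed. The use of $p$-adic orders and of reduction modulo $p$ is Terasoma's, and Lemma 3.1 is a $p$-adic version of the jump argument he uses over $\mathbb C$. The variety $\Gamma$ of Section 4 is also his [T1, T2]. It is related to Aoki's cycles [A] and to the motivic multiplication formula of [OY]. Computing a determinant of cohomology on a symmetric power is a method of Weil and Deligne. Irreducibility is proved by Fourier transform, as in [GKZ], [T1] and [Fu]. Lemma 5.2 is a form of the inductive structure of Fermat varieties [SK].

Classifications close to the Corollary to Theorem 1, without cycles, appear in [GL], [KP] and [R]. We use no result from any of the papers just mentioned. Whether $\eta$ itself is algebraic is a separate question about motives of abelian type, for which see the recent work reported in [M].

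Section 2 defines the sheaves and proves their irreducibility. Sections 3, 4 and 5 treat the three parts in turn, and Section 6 concludes.

## §1. Notations

The field $k$ is $\mathbb C$ or $\overline{\mathbb F}_q$, of characteristic $p$ in the second case. The coefficient field $K$ is $\mathbb Q(\mu_\infty)$ or $\overline{\mathbb Q}_\ell$ accordingly. Varieties, sheaves and cycles are taken over $k$. Tate twists are omitted until Section 6.

Let $\Lambda$ be the group of Kummer sheaves of finite order on $\mathbb G_m$, written additively. It is isomorphic to $\mathbb Q/\mathbb Z$ or $\mathbb Z_{(p)}/\mathbb Z$. The pull-back of $\kappa\in\Lambda$ by a unit $x$ is written $x^\kappa$. A non-trivial Kummer sheaf on a torus has no cohomology.

In characteristic $p$ we fix a non-trivial character $\psi$ of $\mathbb F_p$ and write $e(f)$ for the Artin–Schreier sheaf of a function $f$. Thus $e(f^p)\simeq e(f)$. We use the following facts [D].

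**(1.1)** $H_c^*(\mathbb A^1,e(x))=0$. The space $H^*_c(\mathbb G_m,x^\kappa e(x))$ is a line in degree $1$. If $\kappa\ne0$, its cup product with $H^1_c(\mathbb G_m,x^{-\kappa}e(-x))$ is non-zero.

We fix a torus $T$ with character lattice $R$, and view cocharacters as linear forms on $R$. An element $\chi\in R\otimes\Lambda$ is a Kummer sheaf on $T$, and its pull-back by a cocharacter $l$ is $l(\chi)$.

Let $\mathcal M$ be a rank one local system on a variety $Y$, trivialized by a finite abelian étale covering $\tilde Y$. Then $H_c^*(Y,\mathcal M)$ is an eigenspace in $H^*_c(\tilde Y,K)$. Let $CH_h(Y,\mathcal M)$ be the eigenspace of $CH_h(\tilde Y)\otimes K$ for the inverse character. It does not depend on $\tilde Y$, and we call its elements *$h$-cycles*. The *class* of an $h$-cycle is the linear form on $H^{2h}_c(Y,\mathcal M)$ given by integration.

If $Z\to Y$ is finite and $\dim Z=h$, every linear form on $H_c^{2h}(Z,\mathcal M)$ is a combination of integrals over the components of $Z\times_Y\tilde Y$. Hence:

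**(1.2)** Some $h$-cycle coming from $Z$ has non-zero class if and only if the pull-back $H^{2h}_c(Y,\mathcal M)\to H^{2h}_c(Z,\mathcal M)$ is non-zero.

Let $V,V'$ be smooth varieties with maps $\pi,\pi'$ to $T$ and rank one local systems $\mathcal L,\mathcal L'$ of finite order. Suppose that $\dim V+\dim V'=2h$. For $U\subset T$ open, the Künneth formula and Verdier duality give

$$H_c^{2h}(V\times_UV',\mathcal L\boxtimes\mathcal L'^{-1})^\vee=\operatorname{Hom}_U\big(R\pi_!\mathcal L[\dim V],\,R\pi'_*\mathcal L'[\dim V']\big),\tag{1.3}$$

compatibly with shrinking $U$. An *algebraic correspondence* is the morphism given by the class of an $h$-cycle, or the map it induces on cohomology sheaves. On any smooth proper models of the coverings over $U$, the closure of the cycle is a correspondence in the classical sense. It induces the same map $R\pi_!\to R\pi'_*$, and it is flat over a dense open set.

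A flat quasi-finite map $\alpha$ has a trace $\alpha_*$ on $H_c^*$, compatible with composition and base change [SGA4, XVII 6.2.3].

## §2. Hypergeometric data and their sheaves

### §2.1. Definitions

A *list* is an unordered family $L=\bigoplus_{i=1}^r(l_i,\kappa_i)$ of pairs, each consisting of a cocharacter of $T$ and an exponent in $\Lambda$. A pair with $l_i=0$ is *constant*. We put

$$B_L=\mathbb G_m^r,\qquad f_L=\sum b_i,\qquad b^\kappa=\bigotimes b_i^{\kappa_i},$$

and, in characteristic $p$, $\mathcal L_L=b^\kappa\otimes e(f_L)$.

The list is *homogeneous* if $\sum l_i=0$ and $\sum\kappa_i=0$. In that case $b^\kappa$ descends to $B_L/\mathbb G_m$, and we put $X_L=\{f_L=0\}/\mathbb G_m$. This variety is smooth and affine of dimension $r-2$.

A *relation* is a non-zero $\nu\in\mathbb Z_{\ge0}^r$ with $\sum\nu_il_i=0$. It is *minimal* if its support is minimal and its entries are coprime.

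**Definition.** A *hypergeometric datum* $D$ consists of a point $a\in T$ and a list such that

1. the $l_i$ generate $\operatorname{Hom}(R,\mathbb Z)$;
2. (non-resonance) $\sum\nu_i\kappa_i\ne0$ for every minimal relation $\nu$;
3. the list is homogeneous if $k=\mathbb C$.

By (2), constant pairs have non-zero exponents. Put $\pi(b)=a\prod l_i(b_i)$. By (1), $S=\pi^{-1}(a)$ is a subtorus and $B_D\simeq T\times S$ over $T$. Define

$$\mathcal G(D)=R\pi_!\mathcal L_D[r]\quad\text{in characteristic }p,\qquad \mathcal H(D)=R\pi_!(b^\kappa|_{X_D})[r-2]\quad\text{for homogeneous }D.$$

**Definition.** A *hypergeometric sheaf* is a local system on a dense open set $U\subset T$ obtained by restricting the cohomology sheaf of degree $-\dim T$ of $\mathcal G(D)$ (if $k=\overline{\mathbb F}_q$) or of $\mathcal H(D)$ (if $k=\mathbb C$).

We show below that $R\pi_!$ may be replaced by $R\pi_*$. Over $\mathbb C$ the stalks carry the Hodge structure of the cohomology of the fibres.

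**Remark.** This includes all the hypergeometric sheaves of [T1], through the substitution $b_i=a_ix^{\omega_i}$ in the notation there. The minimal relations generate the extreme rays of the cone dual to $\sum\mathbb R_{\geq0}\omega_i$, so (2) is the non-resonance condition of [T1]. When $k=\mathbb C$ and $\sum\kappa_i\neq0$, that paper uses the variety $\sum b_i=1$. This is our $X_D$ after appending the pair $(0,-\sum\kappa_i)$ and normalizing the new coordinate to $-1$. The point $a$ allows translations, and hence also a change of $\psi$.

Let $C$ be a list of $s\ge2$ constant pairs $(0,\mu_j)$ with all $\mu_j\ne0$, and write $c_j$ for its coordinates. In characteristic $p$ put $H(C)=H^s_c(B_C,\mathcal L_C)$. Over $\mathbb C$, assume that $C$ is homogeneous and put $H(C)=H_c^{s-2}(X_C,c^\mu)$. The Tate twists of these spaces are *Fermat–Artin–Schreier motives* and *Fermat motives* respectively.

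In both cases $H(C)$ is a line and the other cohomology groups vanish. In characteristic $p$ this follows from (1.1). Over $\mathbb C$, the affine variety $X_C$ is the complement of $s$ hyperplanes in general position in $\mathbb P^{s-2}$, the monodromy around each is non-trivial, and the Euler characteristic is $\pm1$.

### §2.2. Irreducibility

Let $\iota:S\to\mathbb A^r$ be the inclusion, and write $z^\kappa$ for the restriction of $b^\kappa$ to $S$.

**Lemma 2.1.** *In any characteristic, $\iota_!z^\kappa\to R\iota_*z^\kappa$ is an isomorphism.*

*Proof.* Let $y\in\bar S\setminus S$. Choose a germ of a smooth curve mapping to $\bar S$, with closed point going to $y$ and generic point going into $S$. The orders of the coordinates along it form a relation with support $\{i:y_i=0\}$. Take a minimal relation $\nu$ supported in this set.

The action $t\cdot z=(t^{\nu_i}z_i)$ of $\mathbb G_m$ on $\mathbb A^r$ preserves $S$ and fixes $y$. By smooth base change, the pull-back of $R\iota_*z^\kappa$ under the action map is $t^{\sum\nu_i\kappa_i}\boxtimes R\iota_*z^\kappa$. Its restriction to $\mathbb G_m\times\{y\}$ must be constant, while $\sum\nu_i\kappa_i\neq0$. So the stalk at $y$ vanishes. ∎

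**Proposition 2.2.** *In characteristic $p$, $\mathcal G(D)$ is a simple perverse sheaf, and $R\pi_!\mathcal L_D\to R\pi_*\mathcal L_D$ is an isomorphism.*

*Proof.* The Fourier transform on $\mathbb A^r$ sends simple perverse sheaves to simple perverse sheaves, and the natural map between its versions with and without supports is an isomorphism [L, 1.3.1.1, 1.3.2.3].

By Lemma 2.1, $\mathcal P=\iota_!z^\kappa[\dim S]$ is an intermediate extension, hence simple. Identify $B_D\times S$ with $B_D\times_TB_D$ by $(y,z)\mapsto(y,yz)$. The sheaf $\mathcal L_D$ on the second factor becomes $y^\kappa z^\kappa e(\sum y_iz_i)$. Therefore

$$\pi^*\mathcal G(D)[\dim S]=y^\kappa\otimes\operatorname{Four}(\mathcal P)|_{B_D}.$$

By Lemma 2.1 and smooth base change, the same formula holds for the direct images without supports. Since $\pi$ is smooth and surjective, we get $R\pi_!\mathcal L_D=R\pi_*\mathcal L_D$, and $\mathcal G(D)$ is simple or zero. It is not zero, because its total compactly supported cohomology is a line by (1.1). ∎

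A simple perverse sheaf is the intermediate extension of any non-zero restriction to an open set [BBD, 4.3]. This gives the following.

**Corollary.** *In characteristic $p$, non-zero hypergeometric sheaves are irreducible. If those of $D$ and $D'$ are isomorphic and non-zero, then $\mathcal G(D)\simeq\mathcal G(D')$.*

Now let $D$ be homogeneous, and put $S_0=S/\mathbb G_m$. Since $(1,\dots,1)$ is a relation, a minimal relation exists. By non-resonance, **$z^\kappa$ is non-trivial on $S_0$**.

**Proposition 2.3.** *Let $D$ be homogeneous.*

1. *In any characteristic, $R\pi_!(b^\kappa|_{X_D})=R\pi_*(b^\kappa|_{X_D})$, and $\mathcal H(D)$ is perverse.*
2. *In characteristic $p$, $\mathcal G(D)\simeq\mathcal H(D)$.*

*Proof.* (1) Lemma 2.1 descends to the inclusion $S_0\to\mathbb P^{r-1}$. The variety $Q=\{\sum y_iz_i=0\}\subset B_D\times\mathbb P^{r-1}$ is smooth over $\mathbb P^{r-1}$ and proper over $B_D$. As above, $B_D\times_TX_D=Q\times_{\mathbb P^{r-1}}S_0$. The equality now follows from smooth base change. Perversity follows from it because $\pi$ is affine [BBD, 4.1].

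(2) The torsor $\rho:B_D\to B_D/\mathbb G_m$ is a line bundle minus its zero section. The function $f_D$ is linear on the fibres of this bundle, and it vanishes identically exactly on those over $X_D$. By (1.1) we get a triangle

$$R\rho_!e(f_D)\to K_{X_D}[-2]\to K\xrightarrow{+1}.$$

Tensor it with $b^\kappa$ and push it to $T$ with compact supports. The third term becomes zero, since $z^\kappa$ is non-trivial on $S_0$. ∎

## §3. Mellin transform and primitive components

Let $(l,\kappa)$ be a non-constant pair. Write $l=mv$ with $m>0$ and $v$ primitive. Let $d$ be the prime-to-$p$ part of $m$, with $d=m$ over $\mathbb C$, and put $\epsilon=(-1)^{d-1}d$. The equation $m\lambda=\kappa$ has $d$ solutions in $\Lambda$. We call the $d$ pairs $(v,\lambda)$ the *primitive components* of $(l,\kappa)$.

**Definition.** Let $P(D)$ be the list of the primitive components of all non-constant pairs of $D$, and put $a(D)=a\prod_{l_i\ne0}l_i(\epsilon_i)$. Two data are *equivalent* if $P(D)=P(D')$ and $a(D)=a(D')$.

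In the rest of this section the characteristic is $p$. An element $x\in\Lambda$ killed by $q-1$ is a character of $\mathbb F_q^\times$, with Gauss sum $g_q(x)=-\sum_bx(b)\psi(\operatorname{tr}b)$. Fix a place of $\overline{\mathbb Q}\subset K$ above $p$, with Teichmüller character $\omega$. Identify $x\in\frac1{q-1}\mathbb Z/\mathbb Z$ with $\omega^{-(q-1)x}$.

Let $\langle x\rangle\in[0,1)$ be the fractional part, and let $w(x)$ be the mean of the periodic sequence $\langle p^jx\rangle$, $j\geq0$. Stickelberger's theorem [BEW, §11.2] states that

$$\operatorname{ord}_pg_q(x)=[\mathbb F_q:\mathbb F_p]\,w(x).\tag{3.1}$$

**Lemma 3.1.** *Suppose that $(p^f-1)x=0$, and let $y\in\mathbb Z$. Put $\delta=1$ if $x=0$ and $y<0$, and $\delta=0$ otherwise. As $n\to\infty$ through multiples of $f$,*

$$w\Big(x+\frac y{p^n-1}\Big)\longrightarrow w(x)+\delta.$$

*Proof.* The left side is $\frac1n\sum_{j=0}^{n-1}\langle p^jx+\theta_j\rangle$, where $\theta_j=p^jy/(p^n-1)$. We have $\sum_j|\theta_j|=|y|/(p-1)$. So $|\theta_j|<1/(p^f-1)$ for all but a bounded number of $j$, and for these $j$ the term equals $\langle p^jx\rangle+\theta_j+\delta$. The mean is therefore $w(x)+\delta+O(1/n)$. ∎

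**Proposition 3.2.** *If $\mathcal G(D)\simeq\mathcal G(D')$, then $P(D)=P(D')$. If moreover $D$ and $D'$ have the same list, then $a=a'$.*

*Proof.* Enlarge $q$ so that both data are defined over $\mathbb F_q$. By Proposition 2.2, $\operatorname{Hom}(\mathcal G(D),\mathcal G(D'))$ is a line, on which Frobenius acts by a scalar $c$. The two trace functions on $T(\mathbb F_{q^n})$ thus differ by the factor $c^n$. Summing them against a character $\chi$ of $T(\mathbb F_{q^n})$ gives

$$\chi(a')\prod_jg_{q^n}(l'_j(\chi)+\kappa'_j)=c^n\,\chi(a)\prod_ig_{q^n}(l_i(\chi)+\kappa_i).$$

If the lists agree, then $\chi(a'/a)=c$ for all characters $\chi$ of $T(\mathbb F_q)$, so $a=a'$.

In general, put $W_D(\chi)=\sum_iw(l_i(\chi)+\kappa_i)$. By (3.1), $W_D-W_{D'}$ is constant on $R\otimes\Lambda$. For $u\in R$, Lemma 3.1 shows that $W_D\big(\chi+\frac u{p^n-1}\big)-W_D(\chi)$ tends to

$$\#\{i:\ l_i(\chi)+\kappa_i=0,\ l_i(u)<0\}=\#\{(v,\lambda)\in P(D):\ v(\chi)+\lambda=0,\ v(u)<0\}.\tag{3.2}$$

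This number, counted with multiplicity, is therefore the same for $D$ and $D'$.

Fix a pair $(v,\lambda)$ with $v$ primitive. Choose $u$ with $v(u)<0$ and $\chi_0$ with $v(\chi_0)+\lambda=0$. Choose $u_0\in\ker v$ such that $v'(u_0)\neq0$ for all the pairs $(v',\lambda')$ of $P(D)\oplus P(D')$ with $v'\ne\pm v$. For all but finitely many $t\in\Lambda$, the element $\chi=\chi_0+u_0\otimes t$ satisfies $v'(\chi)+\lambda'\ne0$ for all these pairs. For such a $\chi$, the number (3.2) is the multiplicity of $(v,\lambda)$. ∎

## §4. The algebraic correspondence for equivalent data

### §4.1. One pair

Keep the notation $l=mv$, $d$, $\epsilon$ for a non-constant pair $(l,\kappa)$. Consider the two lists

$$L_1=(l,\kappa)\oplus\bigoplus_{d\mu=0,\ \mu\ne0}(0,\mu),\qquad L_2=\bigoplus_{m\lambda=\kappa}(v,\lambda),$$

with coordinates $(b,c_1,\dots,c_{d-1})$ and $(x_1,\dots,x_d)$. Let $\sigma_j$ be the elementary symmetric functions, and put

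$$\Gamma=\{(\xi,\gamma)\in\mathbb G_m^d\times\mathbb G_m^{d-1}:\ \sigma_j(\xi)=\sigma_j(\gamma)\text{ for }1\le j\le d-1\}.$$

Define $\beta:\Gamma\to B_{L_1}$ and $\alpha:\Gamma\to B_{L_2}$ by

$$b=\epsilon\,\xi_1\cdots\xi_d,\qquad c_j=\gamma_j^d,\qquad x_j=\xi_j^m.$$

Let $\Sigma=\mathbb G_m\times\mathbb A^{d-1}$, with coordinates $(b,\sigma_1,\dots,\sigma_{d-1})$. It receives finite flat maps

$$\mathbb G_m^d\xrightarrow{\ \rho_1\ }\Sigma\xleftarrow{\ \rho_2\ }\mathbb G_m\times\mathbb A^{d-1},$$

which are the quotients of $\xi$ by $\mathfrak S_d$ and of $(b,\gamma)$ by $\mathfrak S_{d-1}$. The scheme $\Gamma$ is the open part $\prod\gamma_j\neq0$ of their fibre product. Hence $\beta$ is finite, and $\alpha$ is flat and quasi-finite. On $\Gamma$ we have

$$l(b)=l(\epsilon)\prod v(x_j),\qquad b+\sum c_j=\sum\xi_j^d,\tag{4.1}$$

the second equality being Newton's identity.

In characteristic $p$, the ratio $m/d$ is a power of $p$, so $e(\xi^m)\simeq e(\xi^d)$. Thus $\beta^*\mathcal L_{L_1}$ and $\alpha^*\mathcal L_{L_2}$ are both isomorphic to $(\prod\xi_j)^\kappa e(\sum\xi_j^d)$.

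**Lemma 4.1.** *In characteristic $p$, the map of lines*

$$\alpha_*\beta^*:H_c^d(B_{L_1},\mathcal L_{L_1})\to H^d_c(B_{L_2},\mathcal L_{L_2})$$

*is non-zero. The same holds for the inverse local systems.*

*Proof.* The symmetric function $\sum\xi_j^d$ is a function $F$ on $\Sigma$. Put $\mathcal N=b^\kappa e(F)$. Then

$$\rho_1^*\mathcal N=(\xi^\kappa e(\xi^d))^{\boxtimes d},\qquad\rho_2^*\mathcal N=b^\kappa e(b)\boxtimes e(\gamma^d)^{\boxtimes(d-1)}.$$

These identifications respect the actions of the symmetric groups. Indeed, two such actions differ by a character, and both actions are trivial on the stalk at a diagonal point.

Pushing forward by the power maps $[m]$ and $[d]$ and using (1.1), we get decompositions into lines:

$$I=H^1_c(\mathbb G_m,\xi^\kappa e(\xi^d))=\bigoplus_{m\lambda=\kappa}I_\lambda,\qquad J=H_c^1(\mathbb A^1,e(\gamma^d))=\bigoplus_{d\mu=0,\ \mu\ne0}I_\mu,$$

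where $I_\lambda=H_c^1(\mathbb G_m,x^\lambda e(x))$. The cohomology of $\Sigma$ is the invariant part of the cohomology of either covering. Classes of degree one anticommute, so the invariants are the alternating tensors:

$$\textstyle\bigwedge^dI\ =\ H^d_c(\Sigma,\mathcal N)\ =\ I_\kappa\otimes\bigwedge^{d-1}J.$$

By base change, $\alpha_*\beta^*=[m]_*\,\rho_1^*\,\rho_{2*}\,[d]^*$, where $[d]^*$ is followed by extension by zero. Up to non-zero scalars, this is the composite

$$\textstyle I_\kappa\otimes\bigotimes_\mu I_\mu\longrightarrow I_\kappa\otimes\bigwedge^{d-1}J=\bigwedge^dI\longrightarrow\bigotimes_\lambda I_\lambda$$

of antisymmetrization and projection. Both arrows are isomorphisms, because the wedge of a basis is non-zero. For the inverse systems, replace $\psi$ and all exponents by their inverses. ∎

### §4.2. The cycle

Let $D,D'$ be equivalent data, in any characteristic, and let $D_0,D_0'$ be their lists of constant pairs. Choose $\mu_0\in\Lambda\setminus\{0\}$. Consider the list

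$$E=P(D)\oplus D_0\oplus D'_0\oplus(0,\mu_0),$$

and map $B_E$ to $T$ using the point $a(D)$. By equivalence, $D'$ gives the same list and the same map. Let $h$ be the length of $E$.

Let $C_1$ consist of $D_0'$, the pair $(0,\mu_0)$, and the pairs $(0,\mu)$ attached in §4.1 to the non-constant pairs of $D$. Let $\Gamma_D$ be the product of the varieties $\Gamma$ for these non-constant pairs, with one further factor $\mathbb G_m$ for each constant pair of $E$. Using identity maps on the further factors, we obtain

$$B_{D\oplus C_1}\xleftarrow{\ \beta\ }\Gamma_D\xrightarrow{\ \alpha\ }B_E.$$

These are maps over $T$, by (4.1). Define $C_1',\Gamma_{D'},\alpha',\beta'$ symmetrically, and put

$$Z=\Gamma_D\times_{B_E}\Gamma_{D'},\qquad Y=B_{D\oplus C_1}\times_TB_{D'\oplus C_1'}.$$

The scheme $Z$ is flat and quasi-finite over $B_E$, so it has dimension $h$. It is closed in $\Gamma_D\times\Gamma_{D'}$, so it is finite over $Y$.

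Change the signs of the coordinates and exponents of $C_1'$, and join the result to $C_1$. This gives a constant list $C$ of length $s\ge2$, with non-zero exponents, such that

$$Y=(B_D\times B_C)\times_TB_{D'},\qquad r+s+r'=2h.$$

In characteristic $p$ we put

$$\mathcal M=\mathcal L_{D\oplus C_1}\boxtimes\mathcal L_{D'\oplus C_1'}^{-1}\simeq\mathcal L_D\boxtimes\mathcal L_C\boxtimes\mathcal L_{D'}^{-1}.$$

**Theorem 1.** *Let $D,D'$ be equivalent data in characteristic $p$. Then some $h$-cycle of $(Y,\mathcal M)$ coming from $Z$ induces an isomorphism $\mathcal G(D)\otimes H(C)\to\mathcal G(D')$.*

*Proof.* Both perverse sheaves are simple. By (1.2), (1.3) and Proposition 2.2, it is enough to show that $H_c^{2h}(Y,\mathcal M)\to H_c^{2h}(Z,\mathcal M)$ is non-zero.

Let $\chi\in R\otimes\Lambda$, and replace every pair $(l,\kappa)$ in $D$, $D'$ and $E$ by $(l,\kappa+l(\chi))$. This changes neither $Z\to Y$ nor $\mathcal M|_Y$, since $\pi=\pi'$ on $Y$. We may therefore assume that all exponents of $E$ are non-zero.

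The compatibility of traces with base change gives a commutative diagram

$$\begin{array}{ccccc}
H_c^{2h}(B_{D\oplus C_1}\times B_{D'\oplus C_1'},\mathcal M)&\xrightarrow{(\beta\times\beta')^*}&H_c^{2h}(\Gamma_D\times\Gamma_{D'},\mathcal M)&\xrightarrow{(\alpha\times\alpha')_*}&H_c^{2h}(B_E\times B_E,\mathcal L_E\boxtimes\mathcal L_E^{-1})\\
\downarrow&&\downarrow&&\downarrow\\
H_c^{2h}(Y,\mathcal M)&\longrightarrow&H_c^{2h}(Z,\mathcal M)&\longrightarrow&H_c^{2h}(B_E,K),
\end{array}$$

in which the vertical maps are restrictions. The composite of the top row is an isomorphism of lines, by Lemma 4.1 and the Künneth formula. The right vertical map is the cup product, which is non-zero by (1.1). Hence the first map of the bottom row is non-zero. ∎

**Corollary.** *In characteristic $p$, $\mathcal G(D)\simeq\mathcal G(D')$ if and only if $D$ and $D'$ are equivalent.*

*Proof.* One direction is Theorem 1. Suppose that $\mathcal G(D)\simeq\mathcal G(D')$. Then $P(D)=P(D')$ by Proposition 3.2. Move the point of $D'$ to obtain a datum $D''$ equivalent to $D$. By Theorem 1, $\mathcal G(D'')\simeq\mathcal G(D)\simeq\mathcal G(D')$. The second assertion of Proposition 3.2 gives $D''=D'$. ∎

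## §5. The case $k=\mathbb C$

### §5.1. Specialization

Suppose that $D,D'$ are equivalent data over $\mathbb C$. Here $m=d$ for every pair, so (4.1) reads $b+\sum c_j=\sum x_j$. Therefore $Z$ maps into

$$Y^0=\{f_D+f_C-f_{D'}=0\}\subset Y.$$

The exponents of $L_1$ and $L_2$ have the same sum. So do those of $D\oplus C_1$, $E$ and $D'\oplus C_1'$, and hence $C$ is homogeneous. Put $\mathcal K=b^\kappa c^\mu b'^{-\kappa'}$. A subscript $U$ denotes the part of a variety over $U$.

**Proposition 5.1.** *Let $\mathcal F,\mathcal F'$ be non-zero hypergeometric sheaves on $U$ over $\mathbb C$, with data $D,D'$, and suppose that they are isomorphic as local systems. Then $\operatorname{Hom}(\mathcal F,\mathcal F')$ is a line, and $D,D'$ are equivalent. After shrinking $U$, the pair $(Y_U^0,\mathcal K)$ has an $h$-cycle with non-zero class.*

*Proof.* We may extend the coefficients to $\overline{\mathbb Q}_\ell$ and use étale cohomology. Let $N$ be divisible by $\ell$, by all the integers $m$ attached to $D$ and $D'$, and by the orders of $\mu_0$ and of all exponents in $D,D',P(D),P(D')$. Choose a finitely generated ring $A\subset\mathbb C$ containing $\mathbb Z[1/N,\mu_N]$, over which $a$, $a'$ and $U$ are defined.

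The varieties $X_D,X_{D'}$ and their Kummer sheaves are then defined over $A$. After shrinking $U$ and $\operatorname{Spec}A$, the direct images with compact support defining $\mathcal F,\mathcal F'$ are lisse on $U_A$, and $U_A$ has non-empty fibres. Let $\mathfrak p$ be a closed point of $\operatorname{Spec}A$. By proper base change and Proposition 2.3(2), the restrictions $\mathcal F_{\mathfrak p},\mathcal F'_{\mathfrak p}$ to the geometric fibre are the hypergeometric sheaves of the reductions $D_{\mathfrak p},D'_{\mathfrak p}$.

For a separated $A$-scheme of finite type with a constructible sheaf, the groups $H_c^j$ of the fibres form a constructible sheaf on $\operatorname{Spec}A$, which is lisse on a dense open set. Thus their dimensions, and the ranks of proper pull-backs between them, are the same over $\mathbb C$ as at a general $\mathfrak p$.

Apply this first to

$$H_c^{2\dim T}(U,\mathcal F\otimes\mathcal F'^\vee)=\operatorname{Hom}(\mathcal F,\mathcal F')^\vee.$$

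For general $\mathfrak p$ we get $\operatorname{Hom}(\mathcal F_{\mathfrak p},\mathcal F'_{\mathfrak p})\ne0$. By the Corollaries to Proposition 2.2 and Theorem 1, this space is a line and $D_{\mathfrak p},D_{\mathfrak p}'$ are equivalent. So $\operatorname{Hom}(\mathcal F,\mathcal F')$ is a line. Reduction is an isomorphism on the $N$-torsion of $\Lambda$, so $P(D)=P(D')$. The points $a(D),a(D')\in T(A)$ agree at a dense set of closed points, so they are equal.

Now $Z\to Y^0$ is defined over $A$. At $\mathfrak p$, the isomorphism of Theorem 1 remains non-zero on $U$. By (1.2) and (1.3), the map $H_c^{2h}(Y_U,\mathcal M)\to H_c^{2h}(Z_U,\mathcal M)$ is non-zero. It factors through the cohomology of $Y_U^0$, where $\mathcal M=\mathcal K$. Hence

$$H_c^{2h}(Y_U^0,\mathcal K)\to H_c^{2h}(Z_U,\mathcal K)$$

is non-zero at a general $\mathfrak p$, and so also over $\mathbb C$. We conclude by (1.2). ∎

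### §5.2. Separation of the variables

We must still move the cycle from $Y^0_U$ to

$$W=(X_D\times X_C)\times_UX_{D'}.$$

Let $Y_U^{00}\subset Y^0_U$ be the closed subset $f_D=f_C=f_{D'}=0$. It is isomorphic to $W\times\mathbb G_m^3$. On it $\mathcal K$ is pulled back from $W$, because all three lists are homogeneous.

**Lemma 5.2.** *Pull-back to $Y^{00}_U$ followed by inclusion gives a surjection*

$$CH_{h-3}(W,\mathcal K)\to CH_h(Y_U^0,\mathcal K).$$

*Proof.* A torus $G$ is open in an affine space, so pull-back $CH(V)\to CH(V\times G)$ is surjective for every $V$ [F, 1.8, 1.9]. In particular, the cycles of $Y_U^{00}$ come from $W$.

It also follows that translations of $G$ act trivially on $CH(V\times G)$. Applying this to a covering torus, we see that $CH(V\times G,\mathcal N\boxtimes\chi)=0$ whenever $\chi$ is a non-trivial Kummer sheaf on $G$ and $\mathcal N$ has rank one and finite order. The same vanishing holds on every open subset of $V\times G$.

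The complement of $Y_U^{00}$ in $Y_U^0$ is the union of two pieces of this kind.

* On the open piece $f_C\ne0$, the equation of $Y^0$ determines the scale of $c$. So this piece is open in $(B_D\times_UB_{D'})\times(B_C/\mathbb G_m)$, and $c^\mu$ is non-trivial on the last torus.
* On the remaining piece, $f_C=0$ and $f_D=f_{D'}\ne0$, and the scale of $b$ is determined. So this piece is open in
$$\big((B_D/\mathbb G_m)\times_UB_{D'}\big)\times\{f_C=0\}\simeq S_0\times(B_{D'})_U\times\{f_C=0\},$$
and $\mathcal K$ is an external product whose factor on $S_0$ is non-trivial.

Both pieces have zero Chow groups with coefficients in $\mathcal K$. The localization sequence [F, 1.8] now shows that every cycle of $Y^0_U$ comes from $Y_U^{00}$. ∎

## §6. Main Theorem

**Theorem 2.** *Let $\mathcal F,\mathcal F'$ be hypergeometric sheaves on a dense open set $U\subset T$, and let $\phi:\mathcal F\to\mathcal F'$ be an isomorphism of local systems over $k$. Then there are a motif $H=H(C)(t)$, an algebraic correspondence $Al:\mathcal F\otimes H\to\mathcal F'$, and an element $\eta\in H$ such that $\phi=Al(\,\cdot\otimes\eta)$. Moreover:*

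1. *If $k=\mathbb C$ and $\phi$ is an isomorphism of variations of $K$-Hodge structure, then $\eta$ is a Hodge cycle.*
2. *If $\phi$ is an isomorphism of $\ell$-adic sheaves over $\mathbb F_q$, then $\eta$ is a Tate cycle, that is, it is fixed by a power of Frobenius.*

*Proof.* We may assume that $\mathcal F\neq0$. We may also shrink $U$, because cycles extend by closure and a map of local systems is determined by its restriction to a dense open set. Let $D,D'$ be the data of the two sheaves.

In characteristic $p$, the Corollaries to Proposition 2.2 and Theorem 1 show that $\operatorname{Hom}(\mathcal F,\mathcal F')$ is a line and that $D,D'$ are equivalent. Theorem 1 then gives a non-zero algebraic correspondence $\mathcal F\otimes H(C)\to\mathcal F'$.

Over $\mathbb C$, Proposition 5.1 shows that $\operatorname{Hom}(\mathcal F,\mathcal F')$ is a line, and it gives an $h$-cycle of $(Y_U^0,\mathcal K)$ with non-zero class. By Lemma 5.2 this cycle comes from an $(h-3)$-cycle of $(W,\mathcal K)$. The class of the latter is also non-zero, since classes are compatible with products and closed inclusions. We have $2(h-3)=(r-2)+(s-2)+(r'-2)$. So (1.3) and Proposition 2.3(1) turn this class into a non-zero morphism $\mathcal H(D)\otimes H(C)\to\mathcal H(D')$ over $U$. Having taken $U$ so small that both perverse sheaves are shifted local systems, we again obtain a non-zero algebraic correspondence $\mathcal F\otimes H(C)\to\mathcal F'$.

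Restoring the Tate twist, we have in both cases a non-zero

$$Al:\mathcal F\otimes H\to\mathcal F',\qquad H=H(C)(t),\qquad t=\tfrac12(r+s-r').$$

It defines a non-zero map of lines $H\to\operatorname{Hom}(\mathcal F,\mathcal F')$. Hence $\phi=Al(\,\cdot\otimes\eta)$ for a unique $\eta$, and $Al$ is an isomorphism.

Being algebraic, $Al$ respects Hodge structures over $\mathbb C$, and it commutes with a power of Frobenius in characteristic $p$. If $\phi$ does the same, then so does $Al^{-1}\circ\phi:x\mapsto x\otimes\eta$. In case (1) this means that $\eta$ has type $(0,0)$ for every embedding of $K$ in $\mathbb C$. In case (2) it means that $\eta$ is fixed by a power of Frobenius. ∎

## References

[A] N. Aoki, *Some new algebraic cycles on Fermat varieties*, J. Math. Soc. Japan 39 (1987), 385–396.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

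[BEW] B. Berndt, R. Evans, K. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.

[D] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569, Springer, 1977.

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[Fu] L. Fu, *ℓ-adic GKZ hypergeometric sheaves and exponential sums*, arXiv:1208.1373.

[GKZ] I. Gel'fand, M. Kapranov, A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990), 255–271.

[GL] O. Gabber, F. Loeser, *Faisceaux pervers ℓ-adiques sur un tore*, Duke Math. J. 83 (1996), 501–606.

[KP] D. Kazhdan, A. Polishchuk, *Fourier transform over finite field and identities between Gauss sums*, Selecta Math. 9 (2003), 63–100.

[L] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987), 131–210.

[M] J. S. Milne, *On the Hodge, Tate, and standard conjectures for abelian varieties*, arXiv:2612.32557.

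[OY] N. Otsubo, T. Yamazaki, *Motivic Gauss and Jacobi sums*, arXiv:2402.06072.

[R] A. Rojas-León, *Equidistribution and independence of Gauss sums*, arXiv:2207.12439.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

[SK] T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. 31 (1979), 97–115.

[T1] T. Terasoma, *Hodge and Tate conjectures for hypergeometric sheaves*, arXiv:alg-geom/9705023.

[T2] T. Terasoma, *Multiplication formula for hypergeometric functions*, in Algebraic Cycles and Related Topics, World Scientific, 1995.
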